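\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{tw}{Theorem}[section]
\newtheorem{lm}[tw]{Lemma}
\newtheorem{pr}[tw]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the invariance of the slope for von Neumann flows with one discontinuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short elementary proof of the theorem of Kanigowski and Solomko that isomorphic von Neumann flows with one discontinuity have the same slope up to sign. The slope is recovered from the correlations of a single small rectangle, and all irrational rotations are treated at once.
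\end{abstract}

\section{Introduction}

Special flows over irrational rotations under piecewise smooth roofs whose jumps do not add up to zero go back to von Neumann \cite{vN32}. They all have zero entropy, and they are weakly mixing but not mixing \cite{vN32,Ko72}, so these classical invariants do not tell them apart. Kanigowski and Solomko \cite{KS16} proved that, if there is only one jump, its size is preserved by measure theoretic isomorphisms. Dong and Kanigowski \cite{DK18} then showed that different sizes even force disjointness, using a criterion from \cite{KLU18}. Sheng \cite{Sh25} obtained spectral disjointness for a fixed roof and typical pairs of rotations.

The arguments in \cite{KS16} and \cite{DK18} follow two nearby orbits in each flow and compare when and how they separate. They distinguish rotations of bounded and unbounded type, and several ways of meeting the discontinuity. Here we prove the theorem of \cite{KS16} without comparing pairs of orbits and without any case distinction. Besides Fatou's lemma, we use only Weyl's equidistribution theorem and Hurwitz's approximation theorem.

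Fix irrational numbers $\alpha,\beta$ and positive functions on the circle $\T$,
$$
f(x)=A_f\{x\}+f_{ac}(x),\qquad g(x)=A_g\{x\}+g_{ac}(x),
$$
with integral $1$, where $f_{ac},g_{ac}\in C^1(\T)$ and the \emph{slopes} $A_f,A_g$ are nonzero. Write $\cT=(T^f_t)_{t\in\R}$ for the special flow under $f$ over $x\mapsto x+\alpha$, and $\cR=(R^g_t)_{t\in\R}$ for the one under $g$ over $x\mapsto x+\beta$. We say that $\cR$ is a \emph{factor} of $\cT$ if some measure preserving map $S$ satisfies $S\circ T^f_t=R^g_t\circ S$ almost everywhere, for each $t$.

\begin{tw}\label{main}
If $\cR$ is a factor of $\cT$, then $|A_g|\leq|A_f|$. In particular, if $|A_f|\neq|A_g|$, then $\cT$ and $\cR$ are not isomorphic.
\end{tw}

\paragraph{Idea of the proof.}
The graph of the $n$-th Birkhoff sum of $f$ consists of $n$ branches of slope about $nA_f$. Its distribution therefore has density at most about $1/|A_f|$, and this value is reached at the levels crossed by every branch. Such levels exist when $n$ is the denominator of a good approximation to $\alpha$. At the corresponding times, \emph{every} measurable set returns to itself with density at least $1/|A_f|$ in the flow direction (Proposition~\ref{lower}). On the other hand, counting branches shows that a narrow rectangle for $\cR$ returns with density at most about $1/|A_g|$, at \emph{all} large times (Proposition~\ref{upper}). The theorem follows by pulling this rectangle back to $\cT$.

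Both estimates have precedents. Limit distributions of Birkhoff sums along denominators were used to describe weak limits of special flows by Fr\k{a}czek and Lema\'nczyk \cite{FL04}, and to distinguish a flow from its rescalings in \cite{FL09,BK19}. Proposition~\ref{lower} is a one-sided form of such a weak limit. The branch count in Proposition~\ref{upper} is a localized version of the one that excludes partial rigidity in \cite{FL06}. The point of this note is that both estimates hold with the same constant, for every rotation.

\section{Basic definitions}

Let $\mu$ and $\lambda$ be the Lebesgue measures on $\T=\R/\Z$ and on $\R$. The symbols $[x]$, $\{x\}$ and $\|x\|$ mean the integer part of $x$, its fractional part and its distance to $\Z$.

\subsection{Irrational rotations}

The Birkhoff sums $\varphi^{(n)}$, $n\in\Z$, of $\varphi\colon\T\to\R$ are determined by $\varphi^{(1)}=\varphi$ and the cocycle identity
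$$
\varphi^{(m+n)}(x)=\varphi^{(m)}(x)+\varphi^{(n)}(x+m\alpha).
$$
By Weyl's theorem (see \cite{KN74}), every Riemann integrable $\varphi$ satisfies
\begin{equation}\label{weyl}
\frac{\varphi^{(n)}}{n}\to\int_\T\varphi\,d\mu\quad\text{uniformly on $\T$ as } n\to+\infty.
\end{equation}
We will apply this to $f$, to indicators of intervals, and to $f_{ac}'$, which has integral zero. By Hurwitz's theorem \cite{Hu91}, there are coprime integers $p,q$, with $q>0$ arbitrarily large, such that
\begin{equation}\label{hur}
q\,|q\alpha-p|<\frac1{\sqrt5}<\frac9{20}.
\end{equation}

\subsection{Special flows}

The phase space of $\cT$ is $\T^f=\{(x,s):0\leq s<f(x)\}$, with the probability measure $\mu^f=(\mu\otimes\lambda)|_{\T^f}$. For $(x,s)\in\T\times\R$, exactly one of the points
$$
(x+n\alpha,\;s-f^{(n)}(x)),\qquad n\in\Z,
$$
belongs to $\T^f$. Call it $\pi(x,s)$. All these points have the same image under $\pi$, and the flow is given by $T^f_t(x,s)=\pi(x,s+t)$.

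The \emph{correlation function} of a measurable set $E\subset\T^f$ is
$$
c_E(t)=\mu^f(E\cap T^f_{-t}E).
$$
It is even, and $|c_E(t)-c_{E'}(t)|\leq2\mu^f(E\triangle E')$ for all $t$. We use the same notation for $\cR$.

\section{Main propositions}

This section concerns one flow $\cT$. We abbreviate $A=A_f$ and $h=f_{ac}$.

\subsection{A lower bound for all sets}

\begin{pr}\label{lower}
Let $a=|A|/20$. For every measurable $E\subset\T^f$,
\begin{equation}\label{low}
\limsup_{t\to+\infty}c_E(t)\geq\frac1{|A|}\int_{-a}^{a}c_E(v)\,dv.
\end{equation}
\end{pr}

Let $q\to\infty$ through the denominators in \eqref{hur}, and put $t_q=f^{(q)}(\frac1{2q})$. By \eqref{weyl}, $t_q\to+\infty$. The next lemma says that all $q$ branches of $f^{(q)}$ cross the levels near $t_q$. It combines Hermite's identity for fractional parts with an estimate of Herman \cite{He79}, and we prove both parts.

\begin{lm}\label{branch}
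Uniformly in $k\in\Z$ and $|u|\leq\frac1{20}$,
$$
f^{(q)}\Big(\frac{k+\frac12+u}{q}\Big)=t_q+Au+o(1).
$$
\end{lm}

\begin{proof}
Put $x=(k+\frac12+u)/q$, $x_0=\frac1{2q}$ and $\delta=q\alpha-p$. For $0\leq j<q$ we have $|u+j\delta|<\frac12$ by \eqref{hur}. Hence
$$
\{x+j\alpha\}=\frac{r_j+\frac12+u+j\delta}{q},
$$
where $r_j\in\{0,\dots,q-1\}$ is the residue of $k+jp$ modulo $q$. Each residue occurs once, so the sum of these fractional parts is $u$ plus a constant independent of $k$ and $u$. Therefore
$$
f^{(q)}(x)-t_q=Au+h^{(q)}(x)-h^{(q)}(x_0).
$$
By \eqref{weyl} for $h'$, the functions $h^{(j)}$, $0\leq j\leq q$, have a common Lipschitz constant $L_q=o(q)$. Choose $0\leq j<q$ with $jp\equiv k\pmod q$. Then $\|x-x_0-j\alpha\|\leq1/q$, and the cocycle identity gives
$$
h^{(q)}(x_0+j\alpha)-h^{(q)}(x_0)=h^{(j)}(x_0+\delta)-h^{(j)}(x_0).
$$
Thus $|h^{(q)}(x)-h^{(q)}(x_0)|\leq L_q(1/q+|\delta|)\leq2L_q/q\to0$.
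\end{proof}

\begin{proof}[Proof of Proposition \ref{lower}]
Both sides of \eqref{low} are continuous under approximation of $E$ in measure, so we may assume that $E$ is open in $\T\times\R$. Let $\widetilde E=\pi^{-1}E$. Every $f^{(n)}$ is continuous at the points $y\notin\Z\alpha$, so every point of $\widetilde E$ with first coordinate outside $\Z\alpha$ is an interior point of $\widetilde E$. By the definition of the flow,
$$
c_E(t_q)=\int_\T\int_\R\1_E(x,s)\,\1_{\widetilde E}\big(x+q\alpha,\;s+t_q-f^{(q)}(x)\big)\,ds\,dx.
$$
For $y\in[0,1)$ and $|u|\leq\frac1{20}$, set $x_q=([qy]+\frac12+u)/q$. The map $(y,u)\mapsto x_q$ carries $dy\,du$ to the restriction of $\mu$ to a union of $q$ disjoint intervals. Discarding the other values of $x$, we get
$$
c_E(t_q)\geq\int_{-1/20}^{1/20}\int_\T\int_\R\1_E(x_q,s)\,\1_{\widetilde E}\big(x_q+q\alpha,\;s+t_q-f^{(q)}(x_q)\big)\,ds\,dy\,du.
$$
Now $x_q\to y$ and $\|q\alpha\|\to0$, while $t_q-f^{(q)}(x_q)\to-Au$ by Lemma~\ref{branch}. So for $y\notin\Z\alpha$ the lower limit of the integrand is at least $\1_E(y,s)\1_{\widetilde E}(y,s-Au)$. Fatou's lemma yields
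\[
\liminf_{q\to\infty}c_E(t_q)\geq\int_{-1/20}^{1/20}c_E(-Au)\,du=\frac1{|A|}\int_{-a}^ac_E(v)\,dv.\qedhere
\]
\end{proof}

\subsection{An upper bound for narrow rectangles}

\begin{pr}\label{upper}
For all $0<\eps\leq\frac12$ and $\eta>0$ there is an interval $I\subset\T$ of positive length such that $E=I\times[0,\eps)$ is contained in $\T^f$ and
$$
\limsup_{t\to+\infty}c_E(t)\leq(1+\eta)\,\frac{\eps^2\mu(I)}{|A|}.
$$
\end{pr}

\begin{proof}
Let $H=(1+2|A|)/\eta$. By \eqref{weyl}, only finitely many $k\geq1$ have $\inf f^{(k)}<H$. Since $\alpha$ is irrational and $\int f\,d\mu=1$, we can choose an interval $I$ on which $f>\frac12$ and which is so short that
\begin{equation}\label{sep}
k\geq1,\quad\|k\alpha\|\leq2\mu(I)\quad\Longrightarrow\quad\inf f^{(k)}\geq H.
\end{equation}
Put $m(t)=\mu\{x\in I:T^f_t(x,0)\in E\}$. As $c_E(t)=\int_0^\eps m(t+s)\,ds$, it suffices to prove
\begin{equation}\label{goal}
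m(t)\leq(1+o(1))(1+\eta)\,\frac{\eps\mu(I)}{|A|}\qquad\text{as }t\to+\infty.
\end{equation}

The set measured by $m(t)$ is the union of the sets
$$
I_n=\{x\in I:\ x+n\alpha\in I,\ \ t-\eps<f^{(n)}(x)\leq t\}.
$$
Call $n$ \emph{active} if $I_n\neq\emptyset$; we may assume that some $n$ is active. An active $n$ satisfies $\|n\alpha\|\leq\mu(I)$ and, by \eqref{weyl}, $n=(1+o(1))t$. Here and below, $o(1)$ is uniform over active $n$ and over points of $I$.

Let $N$ be the largest active integer, and remove from $I$ the points $-j\alpha$, $0\leq j<N$. By \eqref{weyl}, this leaves $(1+o(1))\,t\mu(I)$ intervals $J$. On each of them, for each active $n$, the function $f^{(n)}$ is $C^1$ with derivative
\begin{equation}\label{der}
nA+(h')^{(n)}=(1+o(1))At.
\end{equation}
Consequently
\begin{equation}\label{one}
\mu(J\cap I_n)\leq(1+o(1))\frac{\eps}{|A|t}.
\end{equation}

It remains to count the pairs $(J,n)$ with $J\cap I_n\neq\emptyset$. Let $x_J$ be the midpoint of $J$. For large $t$, \eqref{der} shows that every such pair satisfies
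$$
|f^{(n)}(x_J)-t|\leq\eps+|A|t\mu(J).
$$
If $n<n'$ are active, then $\|(n'-n)\alpha\|\leq2\mu(I)$, so $f^{(n')}(x_J)-f^{(n)}(x_J)\geq H$ by \eqref{sep} and the cocycle identity. Hence a given $J$ occurs in at most $1+(1+2|A|t\mu(J))/H$ pairs. Summing over $J$, we find that the number of pairs is at most
$$
(1+o(1))\,t\mu(I)\Big(1+\frac{1+2|A|}{H}\Big)=(1+o(1))(1+\eta)\,t\mu(I).
$$
Multiplying this by the bound \eqref{one} gives \eqref{goal}.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}
Let $S\colon\T^f\to\T^g$ be a factor map. Put $\eps=\min\{\frac12,\frac{|A_f|}{20}\}$, fix $\eta>0$, and let $E=I\times[0,\eps)\subset\T^g$ be given by Proposition~\ref{upper} for $\cR$. The sets $E$ and $S^{-1}E$ have the same correlation function, and $c_E(v)\geq(\eps-|v|)\mu(I)$ for $|v|\leq\eps$. Applying Proposition~\ref{lower} to $S^{-1}E$, we obtain
$$
\frac{\eps^2\mu(I)}{|A_f|}\leq\frac1{|A_f|}\int_{-\eps}^{\eps}c_E(v)\,dv\leq\limsup_{t\to+\infty}c_E(t)\leq(1+\eta)\frac{\eps^2\mu(I)}{|A_g|}.
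$$
Thus $|A_g|\leq(1+\eta)|A_f|$ for every $\eta>0$, which is the first assertion. Isomorphic flows are factors of each other, so for them $|A_f|=|A_g|$.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{main} also contains the observation in \cite{KS16} that $|A_f|$ is preserved by weak isomorphism, that is, when each flow is a factor of the other. It does not give the disjointness proved in \cite{DK18}.

With one quoted result, the same argument shows that $|A_f|$ is a \emph{spectral} invariant, a fact for which we know no earlier reference. Assume that the roofs are bounded away from zero, and let $U_tF=F\circ T^f_t$ on $L^2(\mu^f)$. The integers $q$ in \eqref{hur} are continued fraction denominators of $\alpha$, so the functions $f^{(q)}-q$ are uniformly bounded by the Denjoy--Koksma inequality. Fr\k{a}czek and Lema\'nczyk \cite{FL04} proved that, along any subsequence on which their distributions converge to a measure $P_0$, the operators $U_q$ converge weakly to $\int U_{-v}\,dP_0(v)$. Take such a subsequence on which the bounded numbers $t_q-q$ converge too. Then
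\begin{equation}\label{weak}
U_{t_q}\to\int_\R U_{-v}\,dP(v)\quad\text{weakly},
\end{equation}
where $P$ is the limit distribution of $f^{(q)}-t_q$. By Lemma~\ref{branch}, $P\geq|A_f|^{-1}\lambda|_{[-a,a]}$ with $a=|A_f|/20$.

If the Koopman representations of $\cT$ and $\cR$ are unitarily equivalent, then \eqref{weak} holds for $\cR$ with the same $t_q$ and $P$. Testing it on $\1_E$ gives \eqref{low}, with $A=A_f$, for every measurable $E\subset\T^g$. This is all that the proof of Theorem~\ref{main} needed from $S$. Hence $|A_g|\leq|A_f|$, and equality follows by symmetry.

\end{document}
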